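\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\vo}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dN}{\Delta N_{\rm eff}}

\title{Electroweak Tuning and the Suppression of Dark Radiation in Sequestered String Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We show that the sequestered LARGE Volume Scenario with split supersymmetry produces far less axionic dark radiation than has been found so far. The Higgs mass is small because of a cancellation between terms which depend differently on the Calabi-Yau volume $\vo$. The volume modulus therefore couples to the light Higgs doublet at tree level, with a strength set by the heavy scalar masses. For a shift-symmetric Higgs sector with universal soft masses this coupling is forced by electroweak symmetry breaking, and we compute it in closed form. Combining it with the decay to squarks and sleptons, we obtain an upper bound on $\dN$ which holds for every value of the string loop correction to the scalar masses and falls as $(\ln\vo)^{-2}$. In the local limit with hidden matter uplifting, natural parameters give $\dN\sim10^{-4}$--$10^{-3}$. The earlier prediction for these models was $\dN\simeq3$, and the lowest value found for any sequestered model with this Higgs sector was $0.14$, which exceeds the present limit of $0.107$. Gauginos can stay at the TeV scale, and neither a large Giudice-Masiero coupling nor extra Higgs doublets are needed.}

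\begin{document}
\maketitle

\section{Introduction}

Relativistic relics beyond those of the Standard Model (SM) are constrained through the excess $\dN=N_{\rm eff}-3.044$ in the effective number of neutrinos. A recent combination of light element abundances, the cosmic microwave background and baryon acoustic oscillations gives $N_{\rm eff}=2.990\pm0.070$ and~\cite{GH}
\be
\dN<0.107\qquad(95\%\ {\rm CL})\,.
\label{obs}
\ee

This limit is a serious test for string models in which a modulus reheats the universe. In the type IIB LARGE Volume Scenario (LVS)~\cite{LVS}, the lightest modulus $\Phi$ controls the Calabi-Yau volume $\vo$. Its axionic partner is effectively massless and is always produced when $\Phi$ decays~\cite{DR1,DR2,HNT}. The problem is sharpest in sequestered models, where the SM lives on D3-branes at a singularity~\cite{Seq,Soft}. These models allow TeV-scale gauginos together with $m_\Phi\sim10^7$~GeV and $m_{3/2}\sim10^{10}$~GeV, but they couple $\Phi$ only weakly to the visible sector. If all superpartners are light, the only important visible channel comes from the Giudice-Masiero (GM) coupling $Z$, and $\dN\simeq1.5/Z^2$~\cite{DR1,DR2}. A shift symmetry in the Higgs sector sets $Z=1$~\cite{HKW}, and the running of $Z$ does not remove the excess~\cite{DRloop}.

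Cicoli and Muia~\cite{CM} extended the analysis to split supersymmetry (SUSY), where the scalar mass $m_0$ is comparable to $m_\Phi$. For $Z=1$ they found $\dN\simeq3$ when $m_0>m_\Phi/2$. String loop corrections can lower $m_0$ enough to open the decay to squarks and sleptons, and then $\dN$ reaches a minimum of $0.14$. Even this minimum now violates \eqref{obs}.

Later work showed that a modulus can couple to a finely tuned Higgs with a strength set by the untuned mass scale~\cite{AFLR,Hydra}. In~\cite{Hydra} a loop-induced coupling of this kind removes the dark radiation from $\Phi$ decay in non-sequestered models with high-scale SUSY. In sequestered models the loop factor was found to make this channel negligible~\cite{CSW,Review}. Current treatments of D3-brane models therefore rely on a large GM coupling, with $Z=4$ giving $\dN\simeq0.09$~\cite{Bansal}.

In this paper we show that in sequestered split SUSY models the coupling to the light Higgs arises already at tree level. It was argued in~\cite{DR2} that the mass terms contribute only in proportion to the light Higgs mass, and they are left out of the light Higgs channel in~\cite{CM}. This is correct at tree level if all entries of the Higgs mass matrix scale with the same power of $\vo$. In the sequestered LVS they do not. The $\alpha'$ contribution to the soft masses squared scales as $\vo^{-3}$, the string loop contribution as $\vo^{-8/3}$, and the square of a large $\mu$-term as $\vo^{-2/3}$. For $Z=1$ and universal soft masses, electroweak symmetry breaking (EWSB) requires a cancellation between $\mu^2$ and the soft terms, with $\mu^2\simeq0.4\,m_0^2$. Our main result for this model is
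\be
\dN\leq\frac{3.07}{\left[\,0.41\,(6m_0^2+\cA)/m_\Phi^2-0.94\,\right]^2}\,,
\label{main}
\ee
whenever the bracket is positive. Here $\cA\geq0$ is the $\alpha'$ contribution to $m_0^2$, and the coefficients $0.41$ and $0.94$ come from one-loop running. The bound holds on both sides of the sfermion threshold. Moduli stabilisation gives $\cA/m_\Phi^2\propto\ln\vo$, so $\dN$ is parametrically small. We also find a weaker suppression, with the same scaling, in models with light Higgsinos.

We use the effective field theory of~\cite{Soft,CM}, at leading order in the large volume expansion and with one-loop Renormalisation Group (RG) resummation. As in those works, we assume that desequestering effects are absent, and as in~\cite{CM} that $\Phi$ dominates the universe and decays perturbatively.

Sec.~\ref{sec2} derives the volume dependence of the soft terms away from the vacuum. Sec.~\ref{sec3} computes the decay rates and the bounds on $\dN$. Sec.~\ref{sec4} contains our conclusions.

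\section{Sequestered LARGE Volume Scenario}
\label{sec2}

A decay amplitude depends on the derivative of a mass with respect to $\Phi$. We therefore need the soft terms as functions of the volume, and not only their values in the vacuum. We set $M_P=1$ unless it is shown.

\subsection{Effective field theory setup}

The volume is $\vo=\tau^{3/2}-\tau_s^{3/2}$, where $\tau={\rm Re}\,T_b$ and $\tau_s={\rm Re}\,T_s$. The K\"ahler potential and superpotential are~\cite{Soft,CM}
\begin{align}
K&=K_0+\tilde K X\,,\qquad X=\sum_\alpha|C^\alpha|^2+Z\,(H_uH_d+{\rm h.c.})\,,\label{K}\\
K_0&=-2\ln\big(\vo+\hat\xi/2\big)+K_{\rm loop}+K_{\rm dS}+K_{S,U}\,,\\
W&=W_0+A_se^{-a_sT_s}+W_{\rm dS}+\mu_0H_uH_d+W_{\rm Yukawa}\,.
\end{align}
The sum runs over all MSSM fields, including the Higgs doublets. The string loop correction scales as $K_{\rm loop}\propto g_s/\tau$ and drops out of the moduli potential at leading order~\cite{BHP,CCQ}. The label dS refers to the uplifting sector. The SM cycle is fixed at zero size with vanishing F-term, so the visible gauge couplings do not depend on $\tau$.

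We write the matter metric $\tilde K\propto\vo^{-2/3}(1-c_s\hat\xi/\vo+\dots)$ of~\cite{CM} as
\be
\tilde K=e^{K_0/3}\,Y\,,\qquad Y=1-\Big(c_s-\frac13\Big)\frac{\hat\xi}{\vo}-\frac{c_1}{\tau}+Y_{\rm dS}\,.
\label{Y}
\ee
The coefficient $c_1$ collects the string loop corrections, and we let it take any real value. The term $Y_{\rm dS}$ is proportional to $K_{\rm dS}$. We take $c_s\geq1/3$, where $c_s>1/3$ is the local limit and $c_s=1/3$ belongs to the ultra-local limit. A useful reference value is $c_s=1/2$. It follows if matter enters only through the replacement $\tau\to\tau-X/3$ inside $\vo+\hat\xi/2$, as for a D3-brane position modulus (cf.~\cite{AQV}).

Let $\epsilon\ll1$ denote the size of the corrections to the no-scale form of $K$, so that generically $m_0^2\sim\epsilon\,m_{3/2}^2$. The relevant F-terms are~\cite{Soft}
\be
F^{T_b}=-2\tau\,m_{3/2}\,[1+O(\epsilon)]\,,\qquad F^{T_s}\simeq-\frac{3m_{3/2}}{2a_s}\,.
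\label{F}
\ee
The dilaton $S$ and the complex structure moduli $U$ are fixed by fluxes. They move only by $O(\epsilon)$ when $\tau$ varies. Their F-terms, the gaugino masses and the $A$-terms are at most $O(\epsilon\,m_{3/2})$, and we neglect them compared with $m_0$.

\subsection{de Sitter moduli stabilisation}

With the normalisation $m_{3/2}=W_0/\vo$, the LVS potential of~\cite{Soft} can be written as
\be
V=\frac{m_{3/2}^2}{\vo}\,f+V_{\rm dS}\,,\qquad
f=\frac34\hat\xi-\frac32\tau_s^{3/2}\,r(2-r)\,,\qquad
r\equiv\frac{4a_sA_s\vo\,e^{-x}}{3W_0\sqrt{\tau_s}}\,,
\ee
where $x\equiv a_s\tau_s$ and $V_{\rm dS}\propto\vo^{-p}$. Uplifting by hidden matter fields (the dS$_1$ case) has $p=8/3$. Uplifting by non-perturbative effects at a singularity (the dS$_2$ case) has $p=1$. We keep the full dependence on $x$, since the $1/x$ corrections are sizeable.

Minimising with respect to $\tau_s$ gives $r=4(x-1)/(4x-1)$. This defines the valley along which $\Phi$ oscillates, with $x\simeq\ln\vo$. A prime denotes $d/d\ln\vo$ along the valley. Since $f$ is stationary in $\tau_s$, and $r\propto\vo$ at fixed $\tau_s$,
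\be
f'=-3r(1-r)\,\tau_s^{3/2}\,,\qquad
\eta\equiv\frac{f''}{f'}=\frac{\frac{3}{2x}+\frac{1}{x-1}-\frac{8}{4x-1}}{1+\frac{1}{2x}+\frac{3}{(x-1)(4x-1)}}\simeq\frac1{2x}\,.
\ee
The vacuum conditions $V=V'=0$ give $V_{\rm dS}=-m_{3/2}^2f/\vo$ and $f'=(3-p)f$. The second relation is equivalent to
\be
\hat\xi=2r\,\tau_s^{3/2}\left[2-r-\frac{2(1-r)}{3-p}\right].
\label{xi}
\ee
The canonical modulus is defined by
\be
\delta\equiv\ln\frac{\tau}{\langle\tau\rangle}=\sqrt{\frac23}\,\Phi\,,
\ee
and its mass is
\be
m_\Phi^2=\frac32V''=\frac92\,r(1-r)(3-p-\eta)\,\frac{m_{3/2}^2\tau_s^{3/2}}{\vo}\,.
\label{mphi}
\ee
For large $x$ this reproduces the two masses quoted in~\cite{CM}.

\subsection{Soft SUSY breaking terms}

The standard expressions for the soft terms~\cite{BIM} come from expanding the F-term potential to second order in the matter fields, so they also hold away from the minimum. Let $k\equiv F^I\partial_I\ln\tilde K$ and $\mu_W\equiv e^{K_0/2}\mu_0/\tilde K$, and let $b_\mu$ be the coefficient of $H_uH_d$ in the potential. For \eqref{K} and canonically normalised fields,
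\begin{align}
m_0^2&=m_{3/2}^2+V_F-F^I\bar F^{\bar J}\partial_I\partial_{\bar J}\ln\tilde K
=\tfrac23V_F-F^I\bar F^{\bar J}\partial_I\partial_{\bar J}\ln Y\,,\label{m0gen}\\
\mu&=\mu_W+Z\,(m_{3/2}-\bar k)\,,\\
b_\mu&=Z\big(m_0^2+|m_{3/2}-k|^2\big)+\mu_W\big(F^I\partial_I\ln\mu_0+F^I\partial_IK_0-2k-m_{3/2}\big)\,.\label{bgen}
\end{align}
Eq.~\eqref{F} gives $k=m_{3/2}$ and $F^I\partial_IK_0=3m_{3/2}$, up to relative corrections $O(\epsilon)$.

\subsubsection{Scalar masses}

The term $V_F$ in \eqref{m0gen} equals the total potential, up to a D-term potential of order $\vo^{-10/3}$ or smaller. Since $V=V'=0$, it affects neither $m_0^2$ nor its first derivative.

A term $-c\,\tau^{-q}$ in $Y$ contributes $q(q+1)\,c\,m_{3/2}^2\tau^{-q}$ to $m_0^2$. As $m_{3/2}^2\propto\tau^{-3}$, the $\alpha'$ term scales as $\tau^{-9/2}$ and the loop term as $\tau^{-4}$.

In the dS$_1$ case the hidden field obeys $|\phi|^2\propto1/\tau$ along the valley. Moreover $|F^\phi|^2\propto m_{3/2}^2|\phi|^2$ and $g^2D\propto m_{3/2}^2$, and the Fayet-Iliopoulos term scales as $1/\tau$~\cite{Soft}. Its F- and D-term contributions are thus proportional to $m_{3/2}^2/\tau\propto\tau^{-4}$. They multiply the whole of $X$, because the visible fields are neutral under the hidden $U(1)$. In the dS$_2$ case the uplifting sector can add a term of order $V_{\rm dS}\simeq m_\Phi^2/6$, which we neglect as in~\cite{CM}. Hence
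\be
m_0^2(\delta)=\cA\,e^{-9\delta/2}+\cB\,e^{-4\delta}\,,\qquad
\cA=\frac{15}{4}\Big(c_s-\frac13\Big)\frac{\hat\xi\,m_{3/2}^2}{\vo}\,.
\label{m0}
\ee
The constant $\cB$ contains the loop and uplifting contributions, and can have either sign. We only require $m_0^2=\cA+\cB>0$ in the vacuum. From \eqref{xi} and \eqref{mphi},
\be
a\equiv\frac{\cA}{m_\Phi^2}=\Big(c_s-\frac13\Big)\times
\begin{cases}
\dfrac{20}{3}\,\dfrac{x-4}{1-3\eta}&({\rm dS}_1)\,,\\[3mm]
\dfrac{10}{9}\,\dfrac{x-1/4}{1-\eta/2}&({\rm dS}_2)\,.
\end{cases}
\label{a}
\ee
TeV-scale gauginos correspond to $\vo\sim10^7$, so we use $x=16$ in numerical examples. Then $\eta=0.032$, and the two factors in \eqref{a} equal $88.6$ and $17.8$.

\subsubsection{$\mu$ and $B\mu$ terms}

The GM contribution to $\mu$ is $O(\epsilon\,m_{3/2})$, far below $m_0$. A $\mu$-term of order $m_0$ must therefore come from $W$. Dropping terms of relative order $\sqrt\epsilon$, \eqref{bgen} becomes
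\be
b_\mu=Z\,m_0^2+\mu\,F^I\partial_I\ln\mu_0\,.
\ee
Suppose that $\mu_0\propto e^{-na_sT_s}$. Then the last term is $\frac32n\,\mu\,m_{3/2}$, as is known from~\cite{BMMP}. Stability of the Higgs potential requires $|b_\mu|\leq\mu^2+O(m_0^2)$. For $\mu\sim m_0$ and $n\neq0$ this fails by a factor $m_{3/2}/m_0$. The same holds for a dependence on the uplifting fields, whose F-terms are also set by $m_{3/2}$.

Barring a further tuned cancellation among these terms, a large $\mu$-term can thus depend only on $S$, $U$ and the SM blow-up mode. An example is a dilaton-dependent instanton at the SM singularity, one of the options listed in~\cite{Soft,CM}. The volume dependence of $\mu$ then comes entirely from $e^{K_0/2}/\tilde K\propto\tau^{-1/2}$, and
\be
\mu^2(\delta)=\mu^2\,e^{-\delta}\,,\qquad b_\mu(\delta)=Z\,m_0^2(\delta)\,.
\label{mu}
\ee
These are boundary conditions at the scale $\Lambda$ where the running starts. In local models this is the winding scale $M_P\vo^{-1/3}$~\cite{CP,Soft}, so
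\be
\Lambda^2(\delta)=\Lambda^2\,e^{-\delta}\,.
\label{Lam}
\ee

\section{Dark radiation in sequestered models}
\label{sec3}

\subsection{Dark radiation from moduli decays}

The decay rate of $\Phi$ into its axionic partner is $\Gamma_0=m_\Phi^3/(48\pi M_P^2)$. As in~\cite{CM}, we assume that there are no other important hidden channels. If the visible rate is $c_{\rm vis}\Gamma_0$, then~\cite{DR1,DR2}
\be
\dN=\frac{43}{7}\left(\frac{10.75}{g_*(T_{\rm rh})}\right)^{1/3}\frac1{c_{\rm vis}}=\frac{3.07}{c_{\rm vis}}\,.
\label{dN}
\ee
We have used $g_*=86.25$, appropriate for a reheating temperature of a few GeV. A higher temperature only lowers $\dN$. The limit \eqref{obs} requires $c_{\rm vis}>28.7$.

\subsection{Volume modulus decay channels}

Keeping terms at most linear in $\partial\delta$, the matter kinetic terms from \eqref{K} are
\be
\mathcal L_{\rm kin}=\tilde K\sum_\alpha|\partial C^\alpha|^2+\frac12\,\partial_\mu\tilde K\,\partial^\mu X\,.
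\ee
We rescale $C^\alpha\to C^\alpha/\sqrt{\tilde K(\delta)}$, using the full field-dependent metric. This removes the $|C^\alpha|^2$ part of the second term. With $\partial\ln\tilde K=-\partial\delta$, an integration by parts and $\Box\delta=-m_\Phi^2\delta$, what remains is
\be
\mathcal L_{\rm kin}=\sum_\alpha|\partial C^\alpha|^2-\frac Z2\,m_\Phi^2\,\delta\,(H_uH_d+{\rm h.c.})\,.
\label{GM}
\ee
All other cubic couplings to scalars are derivatives of the canonical masses with respect to $\delta$. A real scalar $\varphi$ with interaction $-\frac12G\,\delta\,\varphi^2$ contributes
\be
c_\varphi=\frac{G^2}{m_\Phi^4}\sqrt{1-\frac{4m_\varphi^2}{m_\Phi^2}}
\label{rate}
\ee
to $c_{\rm vis}$.

\subsubsection{Decay into squarks and sleptons}

The MSSM has 90 real sfermion degrees of freedom. At low $\tan\beta$, all but the 18 in $Q_3$ and $\bar u_3$ keep the mass $m_0$ under RG flow. Their coupling follows from \eqref{m0}:
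\be
G=-\frac92\cA-4\cB=-\frac12\big(8m_0^2+\cA\big)\,.
\ee
These 72 states give
\be
c_{\tilde f}=18\left(\frac{8m_0^2+\cA}{m_\Phi^2}\right)^2\sqrt{1-\frac{4m_0^2}{m_\Phi^2}}\,.
\label{csf}
\ee
The rate does not vanish when $\cA$ and $\cB$ cancel in $m_0^2$, since they cannot also cancel in its derivative. This is the first difference from~\cite{CM}, where $m_0^2$ is treated as a single power of $\tau$.\footnote{For $\cB=0$ we find $|G|=\frac92m_0^2$, against $\frac72m_0^2$ in~\cite{CM}. For fields normalised at the minimum, as used there, the mass term is $m_0^2\tilde K/\langle\tilde K\rangle\propto\tau^{-11/2}$. The kinetic coupling then subtracts one unit from $11/2$ rather than from $9/2$.}

\subsubsection{Decay into the light Higgs doublet}

In the basis formed by $H_u$ and the conjugate of $H_d$, the Higgs mass matrix is
\be
\mathcal M^2=\begin{pmatrix}\mu^2+m_{H_u}^2&b_\mu\\ b_\mu&\mu^2+m_{H_d}^2\end{pmatrix}.
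\ee
The light doublet $H$ lies along $v=(\sin\beta,-\cos\beta)$. Its mass parameter $m_H^2$ is of the order of the weak scale squared and can be set to zero in the vacuum. Along this direction $H_uH_d+{\rm h.c.}=-\sin2\beta\,|H|^2$. The interaction is thus $-G_H\,\delta\,|H|^2$, with
\be
G_H=\frac{dm_H^2}{d\delta}-\frac12\,\rho Z\sin2\beta\;m_\Phi^2\,,\qquad c_H=\frac{4G_H^2}{m_\Phi^4}\,.
\label{GH}
\ee
Here $\rho$ is the RG factor of $Z$, given below. The factor 4 counts $h$ and the longitudinal $W^\pm$ and $Z^0$ bosons. This channel is always open. Keeping only the last term in $G_H$ gives the known result $c_H=Z^2\sin^22\beta$ for $\rho=1$~\cite{HNT}.

The derivative in \eqref{GH} follows from dimensional analysis. The dimensionless couplings at $\Lambda$ do not depend on $\delta$. Therefore $m_H^2$ depends on $\delta$ only through $\cA$, $\cB$, the boundary value of $\mu^2$, and $\Lambda^2$. It is homogeneous of degree one in these four quantities, apart from a multiplicative dependence on the low-energy renormalisation scale. Define $\mathcal D_y\equiv y\,\partial m_H^2/\partial y$. At $m_H^2=0$, Euler's identity and \eqref{m0}, \eqref{mu}, \eqref{Lam} give
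\be
\mathcal D_\cA+\mathcal D_\cB+\mathcal D_{\mu^2}+\mathcal D_{\Lambda^2}=0\,,\qquad
\frac{dm_H^2}{d\delta}=-\frac92\mathcal D_\cA-4\mathcal D_\cB-\mathcal D_{\mu^2}-\mathcal D_{\Lambda^2}\,.
\label{euler}
\ee
Using the first relation in the second, we obtain two equivalent forms:
\be
\frac{dm_H^2}{d\delta}=-\frac72\mathcal D_\cA-3\mathcal D_\cB
=-\frac12\mathcal D_\cA+3\mathcal D_{\mu^2}+3\mathcal D_{\Lambda^2}\,.
\label{master}
\ee
This identity holds to all orders in the visible couplings. The first form shows that the coupling is set by the sensitivity of the Higgs mass to the soft terms, which is the usual measure of fine-tuning~\cite{BG}. The second form does not involve $\mathcal D_\cB$. It remains valid if $\cB$ stands for any set of non-universal terms which scale as $\tau^{-4}$.

At leading logarithmic order, $m_H^2=v^T\mathcal M^2v$ evaluated at $Q=m_0$. The variation of $v$ does not contribute, because $v$ is an eigenvector. The term $\mu^2$ multiplies the identity matrix, and raising $\Lambda$ is equivalent to lowering $Q$. Hence
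\be
\mathcal D_{\mu^2}=\mu^2\,,\qquad\mathcal D_{\Lambda^2}=-\frac12\dot m^2\,,\qquad
\dot m^2\equiv v^T\frac{d\mathcal M^2}{d\ln Q}\,v\,,
\label{Ds}
\ee
where from now on $\mu$ is evaluated at $Q=m_0$. The term $\mathcal D_{\Lambda^2}$ is the loop effect of~\cite{Hydra}. The other two terms in the second form of \eqref{master} carry no loop factor.

\subsection{RG flow effects}
\label{secRG}

We neglect gaugino masses, $A$-terms and all Yukawa couplings except that of the top, $y$. The hypercharge trace vanishes for universal masses. With $\Sigma=m_{H_u}^2+m_{Q_3}^2+m_{\bar u_3}^2$, the one-loop equations are~\cite{Martin}
\be
\frac{d\Sigma}{d\ln Q}=2\,\frac{dm_{H_u}^2}{d\ln Q}=\frac{12y^2}{16\pi^2}\,\Sigma\,,\qquad
\frac{d\ln\mu}{d\ln Q}=\gamma\equiv\frac{3y^2-3g_2^2-\frac35g_1^2}{16\pi^2}\,,
\label{RGE}
\ee
while $m_{H_d}^2$ is constant. Both $b_\mu$ and $Z$ have the same anomalous dimension $\gamma$. Define
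\be
D=\exp\left[-\int_{m_0}^\Lambda\frac{12y^2}{16\pi^2}\frac{dQ}{Q}\right]<1\,,\qquad
E=\exp\left[\int_{m_0}^\Lambda\frac{3g_2^2+\frac35g_1^2}{16\pi^2}\frac{dQ}{Q}\right]>1\,.
\ee
Then $\rho=ED^{1/4}$ and $\Sigma=3D\,m_0^2$. For $Z=1$, the mass matrix at $Q=m_0$ is
\be
\mathcal M^2=\mu^2\,\mathbf 1+m_0^2\,\mathcal S\,,\qquad
\mathcal S=\begin{pmatrix}(3D-1)/2&\ \rho\\ \rho&\ 1\end{pmatrix}.
\label{S}
\ee

Since $(3D-1)/2<D<E^2\sqrt D$, the determinant of $\mathcal S$ is negative for any top Yukawa coupling. The soft terms alone thus give a tachyon of order $m_0^2$, which $\mu^2$ must cancel. Setting the lower eigenvalue of \eqref{S} to zero gives
\be
\mu^2=\kappa\,m_0^2\,,\qquad
\kappa=\sqrt{\frac{9}{16}(1-D)^2+E^2\sqrt D}-\frac{1+3D}{4}>0\,,\qquad
\tan\beta=\frac{1+\kappa}{\rho}\,.
\label{kappa}
\ee
With $h_t=y\sin\beta$, eq.~\eqref{RGE} also gives
\be
\dot m^2=\frac{6h_t^2}{16\pi^2}\,\Sigma+\gamma\,\big(2\mu^2-b_\mu\sin2\beta\big)\,.
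\label{mdot}
\ee

To evaluate these expressions we use the closed-form one-loop solutions for the couplings. The gauge couplings obey $dg_i^{-2}/dt=-b_i/8\pi^2$, with $t=\ln(Q/Q_0)$. The equation $16\pi^2\,dy/dt=y\,(n_yy^2-\sum_in_ig_i^2)$ is solved by
\be
\frac1{y^2(t)}=P(t)\left[\frac1{y^2(0)}-\frac{n_y}{8\pi^2}\int_0^t\frac{dt'}{P(t')}\right],\qquad
P(t)=\prod_i\left(\frac{g_i^2(t)}{g_i^2(0)}\right)^{n_i/b_i}.
\label{ysol}
\ee
Below $m_0$ the running coupling is $h_t$, with $(n_y;n_i)=(\frac92;\frac{17}{20},\frac94,8)$. Above $m_0$ it is $y$, with $(n_y;n_i)=(6;\frac{13}{15},3,\frac{16}{3})$. We start from SM couplings at the top mass~\cite{Buttazzo} and take gauginos at $2$~TeV, $m_0=4\times10^7$~GeV and $\Lambda=10^{16}$~GeV. Tab.~\ref{tabRG} lists the steps. The integrals are evaluated with the three-point Simpson rule.

\begin{table}[h]
\centering
\begin{tabular}{ccccccc}
\hline
$Q$ [GeV]&$b_i$ below $Q$&$g_1^{-2}$&$g_2^{-2}$&$g_3^{-2}$&$\int dt/P$&$h_t^2$\\
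\hline
$173$&&4.682&2.381&0.734&&0.865\\
$2\times10^3$&$(41/10,-19/6,-7)$&4.555&2.479&0.951&2.07&0.693\\
$4\times10^7$&$(41/10,-11/6,-5)$&4.041&2.709&1.578&6.20&0.357\\
$10^{16}$&$(33/5,1,-3)$&2.425&2.464&2.313&11.9&\\
\hline
\end{tabular}
\caption{One-loop couplings. Each integral runs over the interval which ends at $Q$.}
\label{tabRG}
\end{table}

In the MSSM interval, \eqref{ysol} implies $D=1-(6y^2(m_0)/8\pi^2)\int dt/P$. We obtain
\be
D=1-\frac{0.322}{\sin^2\beta}\,,\qquad
E=\Big(\frac{2.709}{2.464}\Big)^{3/2}\Big(\frac{4.041}{2.425}\Big)^{1/22}=1.18\,.
\label{DE}
\ee
These equations and \eqref{kappa} are solved by
\be
D=0.52\,,\quad\rho=1.00\,,\quad\kappa=0.42\,,\quad\tan\beta=1.42\,,\quad
\rho\sin2\beta=0.94\,,\quad\dot m^2=0.021\,m_0^2\,.
\label{bench}
\ee
The value of $\tan\beta$ agrees with the one adopted in~\cite{CM} in view of the measured Higgs mass.

The result is not very sensitive to the inputs. Consider the window $0.45\leq D\leq0.65$, $1.12\leq E\leq1.22$. There $\kappa$ increases with $E$, and $\partial\kappa/\partial D\leq-\frac34+E/(4D^{3/4})<0$. Evaluating the two extreme corners gives
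\be
0.30<\kappa<0.50\,.
\label{window}
\ee
We have omitted two-loop running and one-loop terms without large logarithms. The latter include threshold corrections and the momentum dependence of the vertex. Their relative size is of order $6h_t^2/(16\pi^2\kappa)\simeq3\%$, which is small compared with the spread in \eqref{window}.

\subsection{Dark radiation predictions}

\subsubsection{Universal soft masses}

With universal boundary conditions, $m_H^2$ depends on $\cA$ and $\cB$ only through their sum. The first relation in \eqref{euler}, together with \eqref{Ds}, gives
\be
-\frac{\partial m_H^2}{\partial m_0^2}=\frac{\mu^2-\dot m^2/2}{m_0^2}\equiv\bar\kappa=0.41\,.
\ee
The first form of \eqref{master} then reads $dm_H^2/d\delta=\bar\kappa\,(3m_0^2+\cA/2)$. Inserting this in \eqref{GH} with $Z=1$, we find
\be
c_H=\cC^2\,,\qquad\cC\equiv\bar\kappa\,\frac{6m_0^2+\cA}{m_\Phi^2}-\rho\sin2\beta\,.
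\label{cH}
\ee
The GM term, which was the only contribution to this channel in~\cite{CM}, is now a small correction and interferes destructively.

We can now bound $\dN$ for all scalar masses. Assume $\cC>0$ and distinguish two ranges.
\begin{itemize}
\item For $m_0^2\geq0.24\,m_\Phi^2$ we keep only the light Higgs channel, so $c_{\rm vis}\geq\cC^2$.
\item For $m_0^2<0.24\,m_\Phi^2$ we keep only the sfermions. The square root in \eqref{csf} exceeds $1/5$, and $\bar\kappa<1$. Hence
\be
c_{\rm vis}\geq3.6\left(\frac{8m_0^2+\cA}{m_\Phi^2}\right)^2>\cC^2\,.
\label{light}
\ee
\end{itemize}
In both ranges \eqref{dN} gives
\be
\boxed{\ \dN\leq\frac{3.07}{\cC^2}\ }
\label{bound}
\ee
which is \eqref{main}. When $m_0$ is well above $m_\Phi$, the other visible channels are closed or suppressed, and the bound is an equality for $g_*=86.25$.

Three consequences follow. First, the limit \eqref{obs} is satisfied whenever
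\be
6m_0^2+\cA\gtrsim15.4\,m_\Phi^2\,.
\ee
In particular, it is satisfied for all $m_0\gtrsim1.6\,m_\Phi$, where~\cite{CM} predicted $\dN\simeq3$.

Second, if the loop and uplifting terms do not lower the scalar masses, then $m_0^2\geq\cA$ and
\be
\dN\leq\frac{3.07}{(2.87\,a-0.94)^2}\qquad(\cB\geq0\,,\ a>0.33)\,.
\label{b1}
\ee

Third, we can remove all dependence on $\cB$. In the first range above, $\cC\geq\bar\kappa(a+1.44)-\rho\sin2\beta$. In the second, \eqref{light} gives $c_{\rm vis}\geq3.6\,a^2$, which is stronger. Therefore
\be
\dN\leq\frac{3.07}{(0.41\,a-0.35)^2}\qquad(\text{any }\cB\,,\ a>0.86)\,.
\label{b2}
\ee
By \eqref{a}, both bounds fall as $[(c_s-\frac13)\ln\vo]^{-2}$, up to the slow variation of the RG coefficients. Their values are shown in Tab.~\ref{tabN}.

\begin{table}[h]
\centering
\begin{tabular}{ccccc}
\hline
Uplift&$c_s$&$a$&Bound for $\cB\geq0$&Bound for any $\cB$\\
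\hline
dS$_1$&$1/2$&14.8&$1.8\times10^{-3}$&$0.094$\\
dS$_1$&$1$&59.1&$1.1\times10^{-4}$&$5.4\times10^{-3}$\\
dS$_2$&$1/2$&2.96&$0.054$&$4.1$\\
dS$_2$&$1$&11.9&$2.8\times10^{-3}$&$0.15$\\
\hline
\end{tabular}
\caption{Upper bounds \eqref{b1} and \eqref{b2} on $\dN$, for $Z=1$, $x=16$ and the RG coefficients \eqref{bench}. The last column is set by a narrow region near the sfermion threshold, where we have ignored the open stop channels.}
\label{tabN}
\end{table}

With dS$_1$ uplifting and $c_s\geq1/2$, the limit \eqref{obs} is thus met for every value of the string loop coefficient. At $c_s=1/2$ the margin is smaller than the uncertainty \eqref{window}. At the lower edge of that window one has $\bar\kappa\simeq0.29$ and $\rho\sin2\beta\simeq0.97$. The same statement then holds for $c_s\geq0.6$, with $\dN\lesssim0.08$.

The light scalar region improves as well. The optimal point of~\cite{CM} is $m_0^2=m_\Phi^2/5$. For dS$_2$ uplifting with $c_s=1/2$, eq.~\eqref{csf} gives $c_{\tilde f}\simeq167$ at this point. Hence $\dN\lesssim0.02$, instead of $0.14$.

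\subsubsection{Light Higgsinos}

The universal model has heavy Higgsinos, which worsens precision gauge coupling unification. This can be avoided if string loops break the Higgs shift symmetry or the universality of the soft masses. The tachyon of $\mathcal S$ can then be cancelled by terms scaling as $\tau^{-4}$, with $\mu\ll m_0$.

The $\alpha'$ contribution to $\mathcal M^2$ is still $\cA\,\mathcal S$. Hence $\mathcal D_\cA=-\kappa_0\cA$, with
\be
\kappa_0=-v^T\mathcal Sv=\rho\sin2\beta-1+\frac32(1-D)\sin^2\beta\,.
\ee
The second form of \eqref{master} gives, for arbitrary real loop corrections and any $\mu$,
\be
c_H=\left[\frac{\kappa_0\cA+6\mu^2-3\dot m^2}{m_\Phi^2}-\rho\sin2\beta\right]^2.
\label{cH2}
\ee

For illustration we keep the couplings \eqref{DE}, although light Higgsinos change them somewhat. With $s=\sin^2\beta$,
\be
\kappa_0=2.36\,s^{1/4}(1-s)^{1/2}(s-0.322)^{1/4}-0.517\,.
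\ee
The first term is log-concave in $s$, so its minimum on an interval lies at an endpoint. We find $\kappa_0=0.39$ at $\tan\beta=1$ and $\kappa_0=0.31$ at $\tan\beta=2$. Thus $\kappa_0\geq0.31$ throughout this range.

As an example, let the scalar masses remain universal while the loops shift $b_\mu$ independently. For $\mu\ll m_0$, EWSB gives $\tan^2\beta=2/(3D-1)$, and so $D=0.57$ and $\tan\beta=1.7$. Eqs.~\eqref{mdot} and \eqref{cH2} then yield
\be
\dN\leq3.07\left[0.38\,a-0.067\,\frac{m_0^2}{m_\Phi^2}-0.90\right]^{-2}.
\label{b3}
\ee
For $m_0^2\simeq\cA$ this again falls as $(\ln\vo)^{-2}$. With dS$_1$ uplifting it satisfies \eqref{obs} for $c_s\gtrsim0.56$, and gives $\dN\simeq0.01$ at $c_s=1$. Unlike \eqref{b2}, it is not uniform in the loop coefficients, since the bracket vanishes near $m_0^2\simeq5.6\,\cA$ for large $a$.

\subsubsection{Reheating}

The larger visible rate raises the reheating temperature. The expression in~\cite{CM} gives, for $c_{\rm vis}\gg1$,
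\be
T_{\rm rh}\simeq0.8\,\sqrt{c_{\rm vis}}\left(\frac{m_\Phi}{10^7\,{\rm GeV}}\right)^{3/2}{\rm GeV}\,.
\ee
This is about $30$~GeV for the first row of Tab.~\ref{tabN} with $\cB=0$. Since $T_{\rm rh}\ll m_\Phi$, thermal masses are irrelevant. At the time of decay the oscillation amplitude is $\delta\sim\Gamma_\Phi/m_\Phi\sim10^{-25}c_{\rm vis}$. The induced shift $G_H\delta$ of the Higgs mass squared is then far below the weak scale, and the perturbative rate applies.

The volume mode also remains the last modulus to decay. The slowest heavy modulus is a blow-up mode wrapped by no brane, with mass $m\sim m_{3/2}\ln\vo$ and width $\Gamma\simeq(\ln\vo)^{3/2}m^3/(64\pi\vo M_P^2)$~\cite{Hydra,Review}. At the scales considered here this is of order $10^7\,\Gamma_0$, whereas the entries of Tab.~\ref{tabN} correspond to $c_{\rm vis}\lesssim3\times10^4$.

\section{Conclusions}
\label{sec4}

We have recomputed the decays of the volume modulus in the sequestered LVS, following the volume dependence of each contribution to the soft terms. A cancellation which makes a scalar light in the vacuum does not in general suppress its coupling to $\Phi$. For a shift-symmetric Higgs sector the outcome is as follows.
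\begin{enumerate}
\item \textit{Heavy scalars with universal masses.} EWSB forces $\mu^2\simeq0.4\,m_0^2$, and with it a tree-level coupling of $\Phi$ to the light Higgs. The observational limit is met for all $m_0\gtrsim1.6\,m_\Phi$. For dS$_1$ uplifting, $\cB\geq0$ and $c_s$ between $1/2$ and $1$, the bound on $\dN$ ranges from $2\times10^{-3}$ to $10^{-4}$.
\item \textit{Scalars lightened by string loops.} The coupling to squarks and sleptons is set by the uncancelled $\alpha'$ term. Together with the first case, this gives the bound \eqref{b2}, which holds for every loop coefficient and falls as $(\ln\vo)^{-2}$.
\item \textit{Light Higgsinos.} If string loops provide the electroweak tuning, the coupling is smaller but still arises at tree level. Values $\dN\sim10^{-2}$ are obtained.
\end{enumerate}

The mechanism does not operate in two situations. In the ultra-local dS$_2$ case, all soft terms and their derivatives are small, and the results of~\cite{DR1,DR2} stand. Alternatively, the Higgs mass can be tuned entirely among terms with the same volume scaling, for instance by taking $\mu\ll m_0$ and adjusting $Z$ so that the soft mass matrix has zero determinant. Only the GM and loop couplings then survive.

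We have not studied non-perturbative particle production during the first oscillations of $\Phi$, the dark matter abundance at the higher reheating temperature, or a precision fit of the Higgs mass. The coefficient $c_s$ also remains to be computed in an explicit compactification. Within the effective field theory used in earlier work, however, the minimal Higgs sector with TeV-scale gauginos satisfies the present limit on dark radiation by a wide margin.

\end{document}
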